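\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\Aut}{G_{aut}}
\newcommand{\QBan}{G_{aut}^+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\\}

\begin{document}

\title{The Quantum Symmetries of Geodetic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Petersen graph is geodetic, i.e.\ any two of its vertices are joined by exactly one shortest path. We decide the question of quantum symmetry for all graphs with this property. A geodetic graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports, and every graph quantum isomorphic to it is isomorphic to it. In the $2$-connected case we describe all irreducible quantum automorphisms. In particular, a $2$-connected geodetic graph without $K_4$ has no quantum symmetry.
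\end{abstract}

\maketitle

\section*{Introduction}

The symmetries of a finite graph $\Gamma$ with adjacency matrix $\epsilon$ form the group $\Aut(\Gamma)$ of permutation matrices commuting with $\epsilon$. Allowing projections as matrix entries, Banica \cite{QBan} obtained the quantum automorphism group $\QBan(\Gamma)$, a quantum subgroup of Wang's $S_n^+$ \cite{Wang}. The graph has \emph{quantum symmetry} if $\QBan(\Gamma)\neq\Aut(\Gamma)$. By a criterion of Schmidt \cite{Folded}, this happens whenever $\Gamma$ has \emph{disjoint automorphisms}, that is, two nontrivial automorphisms with disjoint supports. The converse fails in general \cite{Asym}.

Answering a question of Banica and Bichon \cite{BanBic}, Schmidt \cite{Petersen} proved that the Petersen graph has no quantum symmetry. In \cite{DT} he extended this to all strongly regular graphs of girth five and to several families of distance-transitive graphs. In another direction, quantum automorphism groups were computed for trees \cite{Trees,Meunier} and for graphs all of whose blocks are complete \cite{FMP,Wreath}. For the latter graphs, Freslon, Meunier and Pournajafi \cite{FMP} showed that Schmidt's criterion is necessary and that quantum isomorphism implies isomorphism.

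Strongly regular graphs of girth five and graphs with complete blocks are \emph{geodetic}: shortest paths in them are unique. This class was introduced by Ore \cite{Ore}. It contains many other graphs, and no classification of it is known, see \cite{ElderPiggott,StoberWeiss}.

Our main result (Theorem \ref{main}) is that for every geodetic graph $\Gamma$,
\begin{itemize}
\item[(a)] $\Gamma$ has quantum symmetry if and only if it has disjoint automorphisms,
\item[(b)] every graph quantum isomorphic to $\Gamma$ is isomorphic to $\Gamma$.
\end{itemize}
We assume no regularity, no transitivity and no bound on the diameter or on the size of cliques. If $\Gamma$ is $2$-connected, we show more precisely that $\QBan(\Gamma)$ is built from $\Aut(\Gamma)$ and from quantum symmetric groups permuting interchangeable vertices of cliques (Theorem \ref{structure}). For instance, no strongly regular graph with $\mu=1$ has quantum symmetry, whatever the value of $\lambda$, and neither has the polarity graph of any finite projective plane (Corollary \ref{examples}).

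The proof has two main ingredients. The first is combinatorial: a $2$-connected geodetic graph is the convex hull of the isometric cycles through any one of its edges (Proposition \ref{hull}). This suffices if there is no $K_4$. The second is a trace argument, which severely restricts the cliques on which a quantum automorphism can be noncommutative (Theorem \ref{lean}). Our basic way of handling words in the generators comes from \cite{Petersen,DT}, and the treatment of cut vertices follows \cite{Blocks,FMP}.

\section{Finite graphs and geodetic graphs}

This section contains the graph theory that we need.

\subsection{Finite graphs}
Graphs $\Gamma=(V,E)$ are finite, simple and undirected, and $d$ denotes the distance. For the sake of inductions we allow the vertices to carry colours, which isomorphisms have to preserve. A graph is \emph{$2$-connected} if it has at least three vertices, is connected and has no cut vertex.

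A \emph{geodesic} is a shortest path. A graph is \emph{geodetic} if any two vertices $x,y$ are joined by exactly one geodesic, denoted by $[x,y]$. \emph{For the rest of this section, $\Gamma$ is geodetic.} A set of vertices is \emph{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$, and $\hull(S)$ is the smallest convex set containing $S$. A cycle is \emph{isometric} if distances along it agree with $d$. Such a cycle is convex and has odd length, so each of its vertices has an opposite edge. We call it \emph{long} if it is not a triangle.

\subsection{Isometric cycles}

\begin{lem}\label{equi}
Let $xy$ be an edge and $d(v,x)=d(v,y)=k$. If a neighbor $v'$ of $v$ lies neither on $[v,x]$ nor on $[v,y]$, then $d(v',x)=d(v',y)\in\{k,k+1\}$.
\end{lem}

\begin{proof}
Both distances lie in $\{k,k+1\}$. If, say, $d(v',x)=k+1$ and $d(v',y)=k$, then there is a geodesic from $v'$ to $x$ through $y$, and another one through $v$ which avoids $y$.
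\end{proof}

\begin{lem}[{\cite[Proposition 6.3]{EP}, \cite[Lemma 11]{ElderPiggott}}]\label{cycle}
Let $xy$ be an edge and $d(p,x)=d(p,y)$. If $[p,x]$ and $[p,y]$ have different first edges, then they form an isometric cycle together with $xy$.
\end{lem}

\begin{lem}\label{twoedges}
If $\Gamma$ is $2$-connected, then every path $x,y,z$ lies on an isometric cycle.
\end{lem}

\begin{proof}
Fix $y$. For a neighbor $x$ of $y$, let $B_x$ be the set of vertices $p$ with $x\in[y,p]$. Write $x\approx z$ if $x=z$ or the path $x,y,z$ lies on an isometric cycle.

We claim that $x\approx z$ if $x\neq z$ and there are $p\in B_x$, $q\in B_z$ with $d(p,q)<k:=d(p,y)+d(y,q)$. Choose $p,q$ with $k$ minimal, and let $p^-,q^-$ be their predecessors on the geodesics from $y$. Then $[p^-,q]$ and $[p,q^-]$ pass through $y$ and have length $k-1$. Thus $d(p,q)\geq k-2$, and equality would give a second geodesic from $p^-$ to $q$. So $d(p,q)=k-1$, and $[p,q]$ does not pass through $p^-$. Lemma \ref{cycle} for $p$ and the edge $q^-q$ proves the claim.

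In particular, $x\approx z$ if and only if $x=z$ or there is an edge between $B_x$ and $B_z$. Let $x\approx z\approx t$ with $x,z,t$ distinct. Let $pp'$ and $q'q$ be the edges opposite to $y$ on the two cycles, where $p\in B_x$, $p',q'\in B_z$ and $q\in B_t$. The walk from $p$ via $p',z,q'$ to $q$ avoids $y$ and has length $d(p,y)+d(y,q)$. By uniqueness of geodesics $d(p,q)$ is smaller, so $x\approx t$. Hence $\approx$ is an equivalence relation. It has only one class because $\Gamma-y$ is connected.
\end{proof}

\begin{prop}\label{hull}
Let $\Gamma$ be $2$-connected. If a convex set $C$ contains all isometric cycles through some edge $ws$, then $C=V$.
\end{prop}

\begin{proof}
We show that $C$ contains every isometric cycle $X$ through $s$. This suffices: the hypothesis then passes to all edges at $s$, hence to all edges, and every vertex lies on an isometric cycle by Lemma \ref{twoedges}.

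We may assume $w\notin X$. Let $xy$ be the edge of $X$ opposite to $s$ and $r=d(s,x)$. By Lemma \ref{twoedges} there is an isometric cycle $Y=(v_0,\dots,v_{2m})$ with $v_0=s$, $v_1=w$ and $v_{2m}\in[s,x]$. Let $j$ be maximal such that $d(v_i,x)=d(v_i,y)=r+i$ for all $i\leq j$. Then $j\leq m$. Put $v=v_j$ and $v'=v_{j+1}$. Lemma \ref{equi} gives $d(v',x)=d(v',y)=r+j$.

The vertex $s$ lies neither on $[v',x]$ nor on $[v',y]$. Indeed, otherwise $d(v',s)=j$. This forces $j=m$, and then $d(v',x)\leq d(v',v_{2m})+r-1=m+r-2$, a contradiction.

Let $x'$ be the last common vertex of $[x,v]$ and $[x,v']$. Since $[x,v]$ passes through $s$, we have $x'\in[x,s]\setminus\{s\}$. Lemma \ref{cycle} for $x'$ and $vv'$ gives an isometric cycle containing $[x',s]$ and the edge $sw$. Thus $[x',s]\subset C$. In the same way, we find $y'\in[y,s]\setminus\{s\}$ on $[y,v']$ with $[y',s]\subset C$.

The geodesic $[x',y']$ is one of the two arcs of $X$ between $x'$ and $y'$. If it is the arc through $xy$, then $X\subset C$, as desired. Suppose that it is the arc through $s$. Let $s'$ be the last common vertex of $[v',x]$ and $[v',y]$, and let $X'$ be the isometric cycle given by $s'$ and $xy$. Neither $x'$ nor $y'$ is equidistant from $x$ and $y$, so both lie on $X'$. By convexity, $s\in X'$. But $s'$ is the only vertex of $X'$ equidistant from $x$ and $y$. Hence $s=s'\in[v',x]$, which we have excluded.
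\end{proof}

\subsection{Cliques and poles}
By a \emph{clique} we always mean a maximal complete subgraph with at least two vertices. Two common neighbors of the ends of an edge are adjacent, so each edge lies in exactly one clique.

Fix a clique $Q$. If a vertex has two nearest vertices in $Q$, then it is equidistant from all of $Q$, since otherwise there would be two geodesics from it to a farther vertex of $Q$. Thus $V$ is the disjoint union of the sets
\[
G_x=\{v\mid x\text{ is the only nearest vertex to $v$ in }Q\},\qquad x\in Q,
\]
and the set $Z$ of vertices equidistant from all of $Q$. Note that $[v,x]\subset G_x$ for $v\in G_x$. A \emph{pole} of $Q$ is a vertex of $Z$ with a neighbor outside $Z$.

\begin{lem}\label{poles}
Let $x,z\in Q$ be distinct.
\begin{itemize}
\item[(i)] The only edge between $G_x$ and $G_z$ is $xz$.
\item[(ii)] If $p$ is a pole, then $d(p,x)\geq2$ and $[p,x]\setminus\{p\}\subset G_x$, and $p$ has exactly one neighbor in $G_x$.
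\item[(iii)] The long isometric cycles through $xz$ are exactly the cycles formed by $[p,x]$, $xz$ and $[z,p]$, where $p$ is a pole.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $v\in G_x$ and $w\in G_z$ be adjacent, with $d(v,x)\geq d(w,z)$. The path from $v$ via $w$ to $z$ has length at most $d(v,x)+1=d(v,z)$. So it equals $[v,x]$ followed by $xz$, which forces $v=x$ and $w=z$.

(ii) Let $r=d(p,Q)$. Maximality of $Q$ gives $r\geq 2$. If $v\in G_y$ is a neighbor of $p$, then $d(v,Q)=r-1$ by Lemma \ref{equi}, so $v$ is the second vertex of $[p,y]$. Such $v$ and $y$ exist. The second vertex of $[p,x]$ is not in $Z$, as it would then be the second vertex of $[p,y]$ too. So it lies in $G_x$.

(iii) These cycles are isometric by (ii) and Lemma \ref{cycle}. Conversely, let $p$ be opposite to $xz$ on a long isometric cycle. If $p\in G_y$, then $y\neq p$ lies on both $[p,x]$ and $[p,z]$, which is impossible. So $p\in Z$, and its neighbors on the cycle are not in $Z$.
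\end{proof}

Let $\cP$ be the set of poles of $Q$ and put $H_a=\hull(\cP\cup\{a\})$ for $a\in Q$.

\begin{lem}\label{hulls}
If $\Gamma$ is $2$-connected, then $Z\subset\hull(\cP)$ and $G_a\subset H_a$.
\end{lem}

\begin{proof}
Consider the sets $(V\setminus Z)\cup\hull(\cP)$ and $(V\setminus G_a)\cup H_a$. By Lemma \ref{poles}, a path can enter or leave $Z$ only at a pole, and it can enter or leave $G_a$ only at $a$ or at a vertex of $[a,p]$ with $p\in\cP$. Hence both sets are convex. Both contain all isometric cycles through an edge of $Q$, so both equal $V$ by Proposition \ref{hull}.
\end{proof}

\begin{defn}
An edge $aa'$ is a \emph{mirror edge} if some automorphism of $\Gamma$ exchanges $a$ and $a'$ and fixes all vertices equidistant from them. For $a,a'\in Q$, we write $a\sim a'$ if $a=a'$ or $aa'$ is a mirror edge.
\end{defn}

The support of such an automorphism is $G_a\cup G_{a'}$.

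\begin{lem}\label{mirror}
Let $\Gamma$ be $2$-connected and $a,a'\in Q$. Then $a\sim a'$ if and only if there is a colour preserving bijective isometry $\phi_{aa'}\colon H_a\to H_{a'}$ which maps $a$ to $a'$ and fixes all poles. This isometry is unique and maps $G_a$ onto $G_{a'}$. In particular, $\sim$ is an equivalence relation on $Q$ and $\phi_{a'a''}\circ\phi_{aa'}=\phi_{aa''}$.
\end{lem}

\begin{proof}
An automorphism as in the definition restricts to such an isometry. Uniqueness holds because the set on which two isometries agree is convex.

Conversely, let $\phi=\phi_{aa'}$ be given, with $a\neq a'$. By Lemmas \ref{twoedges} and \ref{poles}, every neighbor of $a$ in $G_a$ lies on a geodesic from $a$ to a pole. Therefore, a vertex $v\neq a$ is in $G_a$ if and only if $[a,v]$ contains no pole and its second vertex lies on a geodesic from $a$ to a pole. Together with Lemma \ref{hulls}, this gives $\phi(G_a)=G_{a'}$. An edge leaving $G_a$ ends at a pole or lies in $Q$. So the map which is $\phi$ on $G_a$, $\phi^{-1}$ on $G_{a'}$ and the identity elsewhere is an automorphism.
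\end{proof}

\subsection{The incidence graph}
Let $\tilde\Gamma$ be the bipartite graph whose \emph{nodes} are the vertices and the cliques of $\Gamma$, each clique being adjacent to its vertices. It has no $4$-cycles. We denote its distance by $\partial$.

Two nodes are \emph{opposite} if one is a clique and the other one is a pole of it. The geodesics of $\tilde\Gamma$ between opposite nodes are called \emph{strands}. Replacing each edge of a long isometric cycle of length $\ell$ by its clique, we get a cycle of length $2\ell$ in $\tilde\Gamma$, which we call a \emph{circle}. Note that $\ell$ is odd.

\begin{lem}\label{circles}
\begin{itemize}
\item[(i)] A vertex $p$ is a pole of $Q$ if and only if at least two neighbors of $p$ in $\tilde\Gamma$ are closer to $Q$ than $p$ is.
\item[(ii)] Between $Q$ and a pole there is exactly one strand through each $x\in Q$. Any two of these strands form a circle.
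\item[(iii)] On a circle of length $2\ell$, antipodal nodes are opposite and the two arcs between them are strands. Every arc of length less than $\ell$ is the only geodesic between its ends.
\end{itemize}
\end{lem}

\begin{proof}
The geodesics from $p$ to $Q$ in $\tilde\Gamma$ correspond to the geodesics in $\Gamma$ from $p$ to its nearest vertices in $Q$. If $p\notin Z$, there is only one. If $p\in Z$ is not a pole, they all have the same first edge. If $p$ is a pole, their second vertices are pairwise nonadjacent by Lemma \ref{poles}. This proves (i), and Lemma \ref{poles}(iii) gives (ii) and the first claim of (iii).

The last claim is clear for arcs between two vertices. An arc from a clique $Q$ is an initial part of a strand, say through $x$. If it ends at a vertex, this vertex lies in $G_x$ and we are done. Suppose it ends at a clique $R\neq Q$, entering through $y\in G_x$, and let $h=d(x,y)$. The next vertex of the strand lies in $R$ and has distance $h+1$ from $x$, so $y$ is the only nearest vertex to $x$ in $R$. If $d(z,y')\leq h$ for some $z\in Q\setminus\{x\}$ and $y'\in R$, then $y'\neq y$ and $y'\in G_z$, contradicting Lemma \ref{poles}(i). So $(x,y)$ is the only closest pair in $Q\times R$.
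\end{proof}

\begin{defn}
A node of a circle is \emph{thick} if there are at least three strands between it and its antipode. Equivalently, the clique among these two nodes has at least three vertices. An edge $aa'$ in a clique $Q$ is \emph{lean} if on every circle through $a,Q,a'$, no node other than $Q$ and its antipode is thick.
\end{defn}

\section{Quantum automorphism groups and quantum isomorphisms}

A \emph{magic unitary} is a matrix of projections on a Hilbert space $\cH$ whose rows and columns sum to $1$. Distinct entries in a row or column are then orthogonal. The entries of a magic unitary of size at most three commute \cite{Wang}.

\begin{defn}[\cite{QBan,LMR}]
A \emph{quantum isomorphism} from $\Gamma=(V,E)$ to $\Gamma'=(V',E')$ is a magic unitary $u=(u_{xa})_{x\in V,a\in V'}$ on some $\cH\neq0$ such that $\epsilon u=u\epsilon'$, and $u_{xa}=0$ if $x$ and $a$ have different colours. For $\Gamma=\Gamma'$, it is a \emph{quantum automorphism}. The $C^*$-algebra $C(\QBan(\Gamma))$ is generated by the entries of the universal quantum automorphism, and $\Gamma$ has \emph{no quantum symmetry} if it is commutative.
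\end{defn}

The transpose of $u$ is a quantum isomorphism from $\Gamma'$ to $\Gamma$, so all statements below remain true with rows and columns exchanged. We say that $a,c\in V'$ \emph{commute} if all entries in column $a$ commute with all entries in column $c$.

We use two published results. First, a graph with disjoint automorphisms has quantum symmetry \cite{Folded}. Second, the Haar state of $\QBan(\Gamma)$ is a trace which is faithful on the $*$-algebra generated by the entries \cite{Wor,Wang}. So this $*$-algebra embeds into a von Neumann algebra with a faithful tracial state.

\subsection{Matched matrices}
Call scalar matrices $M$ and $M'$ \emph{matched} if $Mu=uM'$. As is well known (see \cite{LMR}), this is equivalent to
\[
u_{xa}u_{yb}=0\qquad\text{whenever } M_{xy}\neq M'_{ab}.
\]
One sees this by multiplying the $(x,b)$-entries of $Mu$ and $uM'$ by $u_{xa}$ on the left and by $u_{yb}$ on the right, and conversely by summing. Hence matched pairs are closed under sums, products, limits and entrywise operations. In particular, the distances are matched, and so are the numbers of geodesics, which are entries of powers of the adjacency matrices. For all $a,b$, there are $x,y$ with $u_{xa}u_{yb}\neq0$. Thus a graph quantum isomorphic to a geodetic graph is geodetic.

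If two equivalence relations are matched, then for classes $I\subset V$ and $J\subset V'$ the projection
\begin{equation}\label{blocksum}
b_{IJ}=\sum_{a\in J}u_{xa}=\sum_{y\in I}u_{yc}\qquad(x\in I,\ c\in J)
\end{equation}
depends neither on $x$ nor on $c$, and $(b_{IJ})$ is a magic unitary.

\begin{lem}\label{insert}
Suppose that there is only one geodesic from $a$ to $c$ in $\Gamma'$ and that $b$ lies on it. Then
\begin{equation}\label{I}
u_{xa}u_{yb}u_{zc}=\begin{cases}u_{xa}u_{zc}&\text{if } d(x,y)=d(a,b)\text{ and }d(y,z)=d(b,c),\\0&\text{otherwise.}\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{C}
u_{yb}=\sum_{\substack{x;\ d(x,y)=d(a,b)\\ z;\ d(y,z)=d(b,c)}}u_{xa}u_{zc}.
\end{equation}
If $\Gamma'$ is geodetic, then the vertices whose columns commute with a given operator form a convex set.
\end{lem}

\begin{proof}
In the first case, only $b'=b$ contributes to $u_{xa}u_{zc}=\sum_{b'}u_{xa}u_{yb'}u_{zc}$. The second case holds because distances are matched. Summing over $x$ and $z$ gives \eqref{C}.
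\end{proof}

\subsection{Passing to the incidence graph}
\emph{From now on, $u$ is a quantum isomorphism between geodetic graphs $\Gamma$ and $\Gamma'$.}

\begin{lem}\label{extend}
The matrix $u$ extends to a quantum isomorphism from $\tilde\Gamma$ to $\tilde\Gamma'$ which vanishes between vertices and cliques and whose entries are polynomials in those of $u$. Adjacent nodes of $\tilde\Gamma'$ commute.
\end{lem}

\begin{proof}
Let $Q,Q'$ be cliques of $\Gamma,\Gamma'$. Put $s_x=\sum_{a\in Q'}u_{xa}$ for $x\in Q$ and $t_a=\sum_{x\in Q}u_{xa}$ for $a\in Q'$. Take $x,y,z\in Q$ with $x\neq y$, distinct $a,b\in Q'$, and $c\notin Q'$. If $c$ is not adjacent to $b$, then $u_{yb}u_{zc}=0$. Otherwise $a,b,c$ is a geodesic, and $u_{xa}u_{yb}u_{zc}=0$ by \eqref{I}, because $d(x,z)\leq1$. Hence $s_xs_ys_z=s_xs_y$.

Taking $z=x$, we see that $s_x$ and $s_y$ commute. So $s_xs_y$ equals the projection $u_{QQ'}:=\prod_{z\in Q}s_z$. Likewise, $t_at_b=\prod_{c\in Q'}t_c$. Since $\sum_{x\neq y}s_xs_y=\sum_{a\neq b}t_at_b$, these two projections are positive multiples of each other, hence equal. Each edge lies in exactly one clique, so $(u_{QQ'})$ has row and column sums $1$. Moreover, $u_{xa}u_{QQ'}=0$ if exactly one of $x\in Q$ and $a\in Q'$ holds. This gives the extension.

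The last claim is Schmidt's argument for graphs without $4$-cycles \cite{Petersen,DT}. For adjacent nodes $\alpha,\beta$ and $\alpha'\neq\alpha$, we have $u_{s\alpha}u_{t\beta}u_{s\alpha'}=0$ by \eqref{I} in $\tilde\Gamma'$. So $u_{s\alpha}u_{t\beta}=u_{s\alpha}u_{t\beta}u_{s\alpha}$ is selfadjoint.
\end{proof}

We denote the extension by $u$ as well. By Lemma \ref{circles}(i), the relations ``opposite'' on $\tilde\Gamma$ and $\tilde\Gamma'$ are matched.

For cliques $Q,Q'$, put $e=u_{QQ'}$. The operators $v_{xa}=eu_{xa}$ with $x\in Q$, $a\in Q'$ form a magic unitary on $e\cH$. The von Neumann algebra $\cL=\cL(Q,Q')$ that they generate on $e\cH$ is the \emph{local algebra}. For edges $xz$ in $Q$ and $ac$ in $Q'$, Equation \eqref{I} gives $u_{xa}u_{zc}=v_{xa}v_{zc}$. Hence the vertices of $Q'$ commute if all $\cL(Q,Q')$ are commutative, for instance if $|Q'|=2$.

\begin{lem}\label{strands}
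Let $(t,\bar t)$ and $(\alpha,\gamma)$ be opposite pairs in $\tilde\Gamma$ and $\tilde\Gamma'$ at the same distance, and put $\theta=u_{t\alpha}u_{\bar t\gamma}$. For a strand $i$ of the first pair, let $t_i,\bar t_i$ be the neighbors of $t,\bar t$ on it. Define $\alpha_j,\gamma_j$ likewise for a strand $j$ of the second pair, and consider the projections
\[
w_{ij}=u_{t\alpha}u_{t_i\alpha_j},\qquad \bar w_{ij}=u_{\bar t\gamma}u_{\bar t_i\gamma_j}.
\]
If $s$ and $\sigma$ are interior nodes of $i$ and $j$ with $\partial(t,s)=\partial(\alpha,\sigma)$, then
\[
w_{ij}\theta=u_{t\alpha}u_{s\sigma}u_{\bar t\gamma}=\theta\bar w_{ij}.
\]
Moreover, $\sum_iw_{ij}\theta=\theta$.
\end{lem}

\begin{proof}
Let $s^+,\sigma^+$ be the next nodes and suppose that they are interior. By Lemma \ref{circles}(iii), we may apply \eqref{I} to the first three or to the last three factors of $u_{t\alpha}u_{s\sigma}u_{s^+\sigma^+}u_{\bar t\gamma}$. So the middle expression does not depend on the position of $s$ and $\sigma$. The first position gives $w_{ij}\theta$ and the last one gives $\theta\bar w_{ij}$. Finally, only the nodes $s=t_i$ contribute to $\theta=\sum_su_{t\alpha}u_{s\alpha_j}u_{\bar t\gamma}$.
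\end{proof}

\begin{lem}\label{arcs}
Consider an arc of length at most $\ell$ on a circle of length $2\ell$ in $\tilde\Gamma'$. Suppose that for every clique which is an interior node of the arc or the antipode of one, its two neighbors on the circle commute. Then the ends of the arc commute. In particular, they commute if no interior node of the arc is thick.
\end{lem}

\begin{proof}
We use induction on the length of the arc, with ends $\sigma,\sigma'$. If it has no interior vertex, the claim follows from Lemma \ref{extend} or from the hypothesis. Otherwise let $y$ be an interior vertex. By induction, $y$ commutes with $\sigma$ and $\sigma'$. Let $\nu,\nu'$ be the neighbors of the antipode of $y$, named such that $\sigma,\sigma'$ lie on the arcs of length $\ell-1$ from $y$ to $\nu,\nu'$, respectively. By \eqref{I},
\[
u_{sy}u_{g\sigma}=\sum_hu_{sy}u_{g\sigma}u_{h\nu}=u_{sy}X,
\]
where $X$ is a sum of entries of column $\nu$. The left hand side is selfadjoint, so $X$ commutes with $u_{sy}$. Similarly, $u_{sy}u_{g'\sigma'}=u_{sy}X'$ with $X'$ from column $\nu'$ commuting with $u_{sy}$. As $\nu$ and $\nu'$ commute, we get
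\[
u_{sy}u_{g\sigma}u_{g'\sigma'}=u_{sy}XX'=u_{sy}X'X=u_{sy}u_{g'\sigma'}u_{g\sigma}.
\]
Now sum over $s$.
\end{proof}

\section{The quantum automorphism group of a geodetic graph}

We first study the local algebras, then $2$-connected graphs and finally the general case.

\subsection{Noncommutative local algebras}
Fix cliques $Q,Q'$, and let $e$, $v_{xa}$ and $\cL$ be as above. We write $\cL'$ for the commutant of $\cL$ on $e\cH$, and $\hat X$ for the central support of $X\in\cL$. Recall that if $Y\in\cL'$, then $XY=0$ implies $\hat XY=0$.

For poles $p$ of $Q$ and $q$ of $Q'$, put $P_{pq}=eu_{pq}e\geq 0$. This is zero unless $\partial(Q,p)=\partial(Q',q)$. Lemma \ref{strands} with $\theta=eu_{pq}$ shows that $P_{pq}=\theta\theta^*$ lies in $\cL'$. Since opposition is matched,
\[
\sum_pP_{pq}=e=\sum_qP_{pq}.
\]
For $x\in Q$ and $0<k<\partial(Q,p)$, let $p(x,k)$ be the node at distance $k$ from $Q$ on the strand from $Q$ via $x$ to $p$. Define $q(a,k)$ in the same way, and put
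\[
P^{x,k}_{pq}=\sum_{p';\,p'(x,k)=p(x,k)}P_{p'q},\qquad P^{a,k}_{pq}=\sum_{q';\,q'(a,k)=q(a,k)}P_{pq'}.
\]

\begin{lem}\label{compress}
We have $e\,u_{p(x,k),q(a,k)}\,e=v_{xa}P^{a,k}_{pq}=v_{xa}P^{x,k}_{pq}$. In particular, $\hat v_{xa}P^{a,k}_{pq}=\hat v_{xa}P^{x,k}_{pq}$.
\end{lem}

\begin{proof}
Put $s=p(x,k)$ and $\sigma=q(a,k)$, and let $R$ be the neighbor of $p$ on the strand through $x$. Expand
\[
eu_{s\sigma}=\sum_{R',q'}eu_{s\sigma}u_{RR'}u_{pq'},
\]
where $q'$ runs over all vertices. By \eqref{I} for rows, each term is zero or equals $eu_{RR'}u_{pq'}=eu_{pq'}u_{RR'}$. So only poles $q'$ with $\partial(Q',q')=\partial(Q,p)$ contribute. For such $q'$, the product $eu_{s\sigma}u_{pq'}$ vanishes unless $\sigma$ lies on a strand to $q'$, that is, unless $q'(a,k)=\sigma$. In that case it equals $v_{xa}u_{pq'}$ by Lemma \ref{strands}. This proves the first formula, and the second follows by transposing.
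\end{proof}

The following proposition is the core of the argument.

\begin{prop}\label{core}
Let $x,z\in Q$ be distinct, let $a,a',c\in Q'$ be distinct and put $F=v_{xa}v_{zc}v_{xa'}$. If $F\hat v_{za}\neq0$, then the edge $aa'$ is lean.
\end{prop}

\begin{proof}
Let $\kappa\neq0$ be the central support of $F\hat v_{za}$. It lies below $\hat v_{zc}$, $\hat v_{za}$, $\hat v_{xa}$ and $\hat v_{xa'}$, and it is the central support of $\kappa F$. By Lemma \ref{compress},
\begin{equation}\label{chain}
\kappa P^{c,m}_{pq}=\kappa P^{z,m}_{pq}=\kappa P^{a,m}_{pq}=\kappa P^{x,m}_{pq}=\kappa P^{a',m}_{pq}
\end{equation}
whenever these are defined. We use only these facts about $\kappa$, apart from $\kappa\leq\hat v_{za}$, which is not needed again. They are symmetric under exchanging $a$ with $a'$ and $F$ with $F^*$. Assume that $aa'$ is not lean.

\step{1}{We choose two poles $q,q'$ of $Q'$.}
Some circle through $a,Q',a'$, of length $2\ell$ say, has a thick node other than $Q'$ and its antipode $q$. Let $k$ be the least distance from $Q'$ to such a node. Antipodes of thick nodes are thick and $\ell$ is odd, so $k+1\leq\ell-k$. Put $\alpha=q(a,k)$ and $\alpha'=q(a',k)$. By Lemma \ref{arcs}, both commute with $Q'$.

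By symmetry we may assume that $\alpha'$ is thick. So there is a third strand between $\alpha'$ and its antipode $q(a,\ell-k)$. It forms a circle with the strand through $Q'$. Let $q'$ be the antipode of $Q'$ on that circle. Then
\begin{equation}\label{qq}
\begin{gathered}
q'(a,m)=q(a,m)\quad\text{for } m\leq\ell-k,\\
q'(a',k)=\alpha',\qquad q'(a',k+1)\neq q(a',k+1).
\end{gathered}
\end{equation}
Put $\gamma=q(c,\ell-k)$ and $\gamma'=q'(c,\ell-k)$. Each of $\alpha,\alpha'$ is opposite to each of $\gamma,\gamma'$, with one strand passing through $Q'$. Choose a pole $p$ with $\kappa P_{pq}\neq0$. The nodes $t=p(x,k)$ and $\bar t=p(z,\ell-k)$ are opposite, and we define
\[
T=u_{t\alpha}u_{\bar t\gamma}u_{t\alpha'},\qquad T'=u_{t\alpha}u_{\bar t\gamma'}u_{t\alpha'}.
\]
From now on, we keep all these nodes fixed. Steps 2 and 3 are valid for every quantum isomorphism from $\Gamma$ to $\Gamma'$.

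\step{2}{We compute $T'^*T$.}
For each strand $i$ between $t$ and $\bar t$, let $Q_i$ be its node at distance $k$ from $t$. The $Q_i$ are distinct cliques, and one of them is $Q$. So the projections $e_i=u_{Q_iQ'}$ are pairwise orthogonal. The strands from $\alpha$ and from $\alpha'$ through $Q'$ reach $\gamma$ through the same neighbor. Applying Lemma \ref{strands} on both sides of the middle factor, we get
\[
T=\sum_iu_{t\alpha}e_iu_{\bar t\gamma}e_iu_{t\alpha'},
\]
and similarly for $T'$.

Complete the strand $i$ to a circle by a second strand, and let $p_i$ be the antipode of $Q_i$ on it. For $Q_i=Q$ we can take $p_i=p$. Then $t=p_i(x_i,k)$ and $\bar t=p_i(z_i,\ell-k)$ for some $x_i,z_i\in Q_i$. With $v$ and $P$ formed for the pair $(Q_i,Q')$, put $F_i=v_{x_ia}v_{z_ic}v_{x_ia'}$ and
\[
A_i=P^{a,k}_{p_iq},\qquad A_i'=P^{a',k}_{p_iq},\qquad C_i=P^{c,\ell-k}_{p_iq},\qquad C_i'=P^{c,\ell-k}_{p_iq'}.
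\]
Since $\alpha$ and $\alpha'$ commute with $Q'$, Lemma \ref{compress} gives
\[
e_iu_{t\alpha}=v_{x_ia}A_i,\qquad e_iu_{t\alpha'}=v_{x_ia'}A_i',
\]
\[
e_iu_{\bar t\gamma}e_i=v_{z_ic}C_i,\qquad e_iu_{\bar t\gamma'}e_i=v_{z_ic}C_i'.
\]
The first two operators are projections. Hence $A_i$ and $A_i'$ are projections on the range of $\hat F_i$. All of $A_i,A_i',C_i,C_i'$ are partial sums of the positive operators $P_{p_iq''}$, which add up to $e_i$. If such a partial sum is a projection, then each $P_{p_iq''}$ lies below it or below its complement, and so commutes with it. Thus, on the range of $\hat F_i$, the projections $A_i,A_i'$ commute with each other and with $C_i,C_i'$. We obtain $T=\sum_iF_iA_iA_i'C_i$ and $T'=\sum_iF_iA_iA_i'C_i'$, and therefore
\begin{equation}\label{TT}
T'^*T=\sum_iX_iC_i'C_i,\qquad X_i=F_i^*F_iA_iA_i'.
\end{equation}
Here $X_i$ is positive and commutes with $C_i$ and $C_i'$.

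\step{3}{We have $T'^*T=0$.}
Suppose first that the entries of $u$ lie in a von Neumann algebra with a faithful tracial state $\tr$. Put $\beta=q(a,k+1)=q'(a,k+1)$, $\eta=q(a',k+1)$ and $\eta'=q'(a',k+1)$. Then $\eta\neq\eta'$ by \eqref{qq}. The strands from $\alpha$ and from $\alpha'$ to $\gamma$ through $q$ begin with $\beta$ and $\eta$, and they reach $\gamma$ through the same neighbor. The same holds for $q'$, $\gamma'$ and $\eta'$. With $t_i$ as in Lemma \ref{strands}, that lemma yields
\[
u_{t_i\beta}T=Tu_{t_i\eta},\qquad u_{t_i\beta}T'=T'u_{t_i\eta'},\qquad\sum_iTu_{t_i\eta}=T.
\]
So $T'^*Tu_{t_i\eta}=u_{t_i\eta'}T'^*Tu_{t_i\eta}$. This has trace zero, because $u_{t_i\eta}u_{t_i\eta'}=0$. Summing over $i$ gives $\tr(T'^*T)=0$. On the other hand, $\tr(X_iC_i'C_i)=\tr(Y_i^*Y_i)$ with $Y_i=C_i'^{1/2}X_i^{1/2}C_i^{1/2}$. Hence all $Y_i$ vanish, and $T'^*T=0$ by \eqref{TT}.

In general, let $U$ be the universal quantum automorphism of the disjoint union of $\Gamma$ and $\Gamma'$. The matrix $\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$ is a quantum automorphism of this union, so there is a $*$-homomorphism with $U_{xa}\mapsto u_{xa}$ for $x\in V$, $a\in V'$. By \eqref{blocksum} for connected components, the block $(U_{xa})_{x\in V,a\in V'}$ is a quantum isomorphism from $\Gamma$ to $\Gamma'$ on the range of a nonzero projection. The Haar state provides a faithful trace for it. So the polynomial $T'^*T$ vanishes for this block, and hence for $u$.

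\step{4}{We obtain a contradiction.}
Drop the index $i$ for $Q_i=Q$. Multiplying \eqref{TT} by $e$ gives $F^*FAA'C'C=0$. By \eqref{chain} and \eqref{qq},
\[
\kappa C=\kappa P^{a,\ell-k}_{pq}=\kappa P^{a,\ell-k}_{pq'}=\kappa C'.
\]
It follows that $\kappa AA'C^2=0$, and thus $\kappa AA'C=0$. But $\kappa A$ and $\kappa A'$ are projections dominating $\kappa P_{pq}$, they commute with $C$, and $C\geq P_{pq}$. So $\kappa AA'C\geq\kappa P_{pq}\neq0$.
\end{proof}

The hypothesis of Proposition \ref{core} fails for some noncommutative local algebras, for example if $(v_{xa})$ consists of two diagonal blocks of size two. We get around this by applying the proposition to a second clique.

\begin{thm}\label{lean}
If $\cL$ is noncommutative, then $Q'$ contains a lean edge.
\end{thm}

\begin{proof}
Some $v_{zc}$ is not central, so $\hat v_{zc}\neq v_{zc}$ and there is $c'\neq c$ with $\kappa:=\hat v_{zc}\hat v_{zc'}\neq0$. Also $|Q'|\geq4$. Assume that $cc'$ is not lean.

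\step{1}{We find an opposite pair with three strands.}
Choose a circle through $c,Q',c'$ and $q,\ell,k$ as in Step 1 of the previous proof. We may assume that $\alpha=q(c,k)$ is thick. It commutes with $Q'$. Let $\gamma=q(c',\ell-k)$ be its antipode. Number the strands between $\alpha$ and $\gamma$ by $0,\dots,N-1$, where $N\geq3$ and the strand $0$ contains $Q'$.

Choose a pole $p$ with $\kappa P_{pq}\neq0$ and put $t=p(z,k)$. Then $\kappa u_{t\alpha}=\kappa v_{zc}P^{c,k}_{pq}\neq0$. So there is a node $\bar t$ such that $\theta=u_{t\alpha}u_{\bar t\gamma}$ satisfies $\kappa\theta\neq0$. The nodes $t,\bar t$ are opposite at distance $\ell$. Since $u_{t\alpha}eu_{\bar t\gamma}\neq0$, one of their strands contains $Q$. We give it the number $0$ and use the notation of Lemma \ref{strands}. In particular, $w_{00}\theta=e\theta$.

\step{2}{For $i\geq1$, the operator $eu_{t_i\alpha_j}\kappa$ does not depend on $j\geq1$.}
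Let $p_i$ be the antipode of $Q$ on the circle formed by the strands $0$ and $i$. Define $q_j$ likewise. Then $t_i=p_i(z,k+1)$ and $\alpha_j=q_j(c,k+1)$. The node $q_j(c',k+1)$ lies on the strand $0$, so it does not depend on $j$. By Lemma \ref{compress},
\[
eu_{t_i\alpha_j}\kappa=v_{zc}\kappa P^{c,k+1}_{p_iq_j}=v_{zc}\kappa P^{z,k+1}_{p_iq_j}=v_{zc}\kappa P^{c',k+1}_{p_iq_j},
\]
and the right hand side is independent of $j$.

\step{3}{We transfer this to another local algebra.}
Pick $\xi\in\kappa\cH$ with $\theta^*\xi\neq0$. Then $\theta^*w_{00}\xi=\theta^*e\xi=\theta^*\xi$. For $i\geq 1$, the vector $\theta^*w_{00}w_{ij}\xi=\theta^*eu_{t_i\alpha_j}\xi$ does not depend on $j\geq1$.

One of $(t,\alpha)$ and $(\bar t,\gamma)$ is a pair of cliques $(R,R')$. Let $(m_{ij})$ be the magic unitary generating $\cL(R,R')$, which is $(w_{ij})$ or $(\bar w_{ij})$, respectively. We claim that there is a vector $\zeta\neq0$ such that
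\begin{equation}\label{flat}
m_{00}\zeta=\zeta,\qquad m_{00}m_{ij}\zeta\ \text{ does not depend on $j\geq1$, for each $i\geq1$.}
\end{equation}
In the second case, take $\zeta=\theta^*\xi$. In the first case, take $\zeta=\Pi\xi$, where $\Pi$ is the projection onto the closure of the range of $\theta$. This works because $\Pi$ commutes with all $w_{ij}$, $\theta^*\Pi=\theta^*$, and $\theta^*$ is injective on the range of $\Pi$.

\step{4}{Proposition \ref{core} applies to $(R,R')$.}
Choose a central projection $\rho\in\cL(R,R')$ with $\rho\zeta\neq0$ such that for each $i$, either $\rho\leq\hat m_{i0}$ or $\rho m_{i0}=0$.

For no $i\geq1$ does $\rho m_{00}$ commute with all $m_{ij}$. Indeed, otherwise the vectors $m_{ij}\rho\zeta$ with $j\geq1$ are equal by \eqref{flat}. They are pairwise orthogonal and there are at least two of them, so they vanish. Also $m_{i0}\zeta=m_{i0}m_{00}\zeta=0$. Summing over $j$ gives $\rho\zeta=0$, which is false.

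In particular $\rho m_{00}\neq\rho$, so $\rho\leq\hat m_{i0}$ for some $i\geq1$. For this $i$, there are $j$ and $j'\neq0$ with $\rho\,m_{00}m_{ij}m_{0j'}\neq0$. The indices $0,j,j'$ are necessarily distinct. By Proposition \ref{core}, the edge of $R'$ joining the strands $0$ and $j'$ is lean. But the circle formed by these strands has the thick node $Q'$ in the interior of the strand $0$. This is a contradiction.
\end{proof}

\subsection{The $2$-connected case}
Let $\Gamma'$ be $2$-connected and let $Q'$ be a clique. Let $m=(m_{ba})_{b,a\in Q'}$ be a magic unitary with $m_{ba}=0$ unless $b\sim a$. In other words, $m$ is a representation of the algebra of the free product of the quantum symmetric groups of the $\sim$-classes in $Q'$. Define a matrix $W$ indexed by $V'$ by
\[
W_{\beta,\phi_{ba}(\beta)}=m_{ba}\quad(\beta\in G_b,\ b\sim a),\qquad W_{\beta\beta}=1\quad(\beta\in Z),
\]
all other entries being zero. We call $W$ a \emph{shuffle} at $Q'$.

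Shuffles are quantum automorphisms. Indeed, $m$ commutes with the adjacency matrix of the complete graph $Q'$. By Lemmas \ref{poles} and \ref{mirror}, all other edges lie within $Z$, within one of the sets $G_b$, or between $G_b$ and the poles, and the maps $\phi_{ba}$ identify the subgraphs $G_b$ in one class together with their edges to the poles.

\begin{thm}\label{structure}
Let $u$ be a quantum isomorphism between $2$-connected geodetic graphs $\Gamma$ and $\Gamma'$ whose entries generate a factor $\mathcal N$, for instance an irreducible one. Then
\[
u=\sigma W_1\cdots W_n
\]
for some $n\geq0$, where $\sigma$ is the permutation matrix of an isomorphism and the $W_i$ are shuffles of $\Gamma'$ with entries in $\mathcal N$. The entries of $W_i$ commute with those of $W_j$ for $i\neq j$.
\end{thm}

\begin{proof}
Suppose first that all local algebras are commutative. Then adjacent vertices commute. By Lemma \ref{arcs}, any two vertices on an isometric cycle commute. The vertices commuting with a given vertex form a convex set, which is all of $V'$ by Proposition \ref{hull}. So $\mathcal N$ is commutative, and $u$ is a permutation matrix.

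Now let $\cL=\cL(Q,Q')$ be noncommutative. The symbols $G_x$ and $Z$ refer to $Q$, while $G_a$, $H_a$, $Z'$ and $\cP'$ refer to $Q'$.

\step{1}{We have $e=1$, and $\cL$ is a factor.}
By Theorem \ref{lean}, there is a lean edge in $Q'$. By Lemmas \ref{extend} and \ref{arcs}, $Q'$ commutes with all vertices on the isometric cycles through this edge. So it commutes with all vertices by Lemma \ref{insert} and Proposition \ref{hull}. Thus $e\neq0$ is central in $\mathcal N$, i.e.\ $e=1$.

The nonzero entries in the columns of poles are now of the form $P_{pq}\in\cL'$. By Lemma \ref{hulls} and \eqref{C}, all columns of vertices in $Z'$ lie in $\cL'$, and $\mathcal N$ is generated by $\cL$ and the columns of poles. So the centre of $\cL$ is central in $\mathcal N$, and $\cL$ is a factor.

\step{2}{If $v_{xa}\neq0$ and $v_{xa'}\neq0$, then $a\sim a'$.}
Let $\mathcal M_{xa}$ be the algebra of operators $X$ with $Xv_{xa}=v_{xa}X\in v_{xa}\cL'$. Since $\cL$ is a factor, the formula $v_{xa}X=v_{xa}\Phi_{xa}(X)$ defines a unital $*$-homomorphism $\Phi_{xa}\colon\mathcal M_{xa}\to\cL'$, which is the identity on $\cL'$. Column $a$ lies in $\mathcal M_{xa}$, with $\Phi_{xa}(u_{ya})=\delta_{xy}$. By \eqref{C}, all columns of vertices in $H_a$ lie in $\mathcal M_{xa}$.

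Let $S$ be the set of pairs $(\alpha,\alpha')\in H_a\times H_{a'}$ with
\begin{equation}\label{Phi}
\Phi_{xa}(u_{y\alpha})=\Phi_{xa'}(u_{y\alpha'})\qquad\text{for all }y\in V.
\end{equation}
It contains $(a,a')$ and $(q,q)$ for all $q\in\cP'$. Let $(\alpha,\alpha'),(\beta,\beta')\in S$. There are $y,y'$ with $\Phi_{xa}(u_{y\alpha}u_{y'\beta})\neq0$, and then $\Phi_{xa'}(u_{y\alpha'}u_{y'\beta'})\neq0$ as well. Hence $d(\alpha,\beta)=d(y,y')=d(\alpha',\beta')$, and $\alpha,\alpha'$ have the colour of $y$. By \eqref{C}, $S$ contains all pairs of corresponding vertices of $[\alpha,\beta]$ and $[\alpha',\beta']$. So $S$ is the graph of an isometry between convex sets, which must be $H_a$ and $H_{a'}$. Lemma \ref{mirror} gives $a\sim a'$, and \eqref{Phi} holds with $\alpha'=\phi_{aa'}(\alpha)$.

\step{3}{We split off a shuffle.}
Any $k$ rows of a magic unitary have nonzero entries in at least $k$ columns. By Hall's theorem, there is a bijection $\pi\colon Q\to Q'$ with $v_{x\pi(x)}\neq0$ for all $x$. Put $m_{ba}=v_{\pi^{-1}(b)a}$. By Step 2, this defines a shuffle $W$. Let $\tilde u=uW^*$.

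Since $e=1$ and numbers of geodesics in the incidence graphs are matched, $u_{y\alpha}=0$ if exactly one of $y\in Z$ and $\alpha\in Z'$ holds. Hence $\tilde u_{y\beta}=u_{y\beta}\in\cL'$ if $y\in Z$ or $\beta\in Z'$. For $y\in G_x$ and $\alpha\in G_a$, Equation \eqref{I} gives $u_{y\alpha}=eu_{y\alpha}=v_{xa}u_{y\alpha}$. This is zero if $v_{xa}=0$, and equals $\Phi_{xa}(u_{y\alpha})v_{xa}$ otherwise. So for $y\in G_x$ and $\beta\in G_b$, Equation \eqref{Phi} yields
\[
\tilde u_{y\beta}=\sum_{a\sim b}u_{y,\phi_{ba}(\beta)}\,v_{\pi^{-1}(b)a}=\begin{cases}\Phi_{xb}(u_{y\beta})&\text{if }b=\pi(x),\\0&\text{otherwise.}\end{cases}
\]
Thus $\tilde u$ is a unitary matrix whose entries are projections in $\cL'$, so it is a magic unitary. It preserves colours and intertwines the adjacency matrices, because $u$ and $W$ do. Moreover, $\tilde u_{x\pi(x)}=1$ for $x\in Q$.

\step{4}{We conclude by induction.}
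The entries of $\tilde u$ lie in $\mathcal N$, commute with $\cL$ and generate $\mathcal N$ together with $\cL$. So they generate a factor. For each $x\in Q$, give $x$ and $\pi(x)$ a new colour of their own. Then $\tilde u$ is still a quantum isomorphism. The number of colour classes has increased, because $Q'$ contains a mirror edge by Step 2. Shuffles for the new colouring are shuffles for the old one. The theorem follows from $u=\tilde uW$ by downward induction on the number of colour classes.
\end{proof}

\begin{cor}\label{blocks}
Quantum isomorphic $2$-connected geodetic graphs are isomorphic. If a $2$-connected geodetic graph has quantum symmetry, then it contains a $K_4$ with two disjoint mirror edges, and it has disjoint automorphisms.
\end{cor}

\begin{proof}
For the first claim, apply Theorem \ref{structure} in an irreducible representation of the $C^*$-algebra generated by the entries. If there is quantum symmetry, then some irreducible quantum automorphism has noncommuting entries, and hence so has some shuffle. Its clique must have a $\sim$-class of size at least four, or two classes of size at least two. In both cases it contains disjoint mirror edges $aa'$ and $cc'$. The corresponding automorphisms have the disjoint supports $G_a\cup G_{a'}$ and $G_c\cup G_{c'}$.
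\end{proof}

\subsection{The general case}
We are ready for the main theorem.

\begin{thm}\label{main}
Let $\Gamma$ be a geodetic graph.
\begin{itemize}
\item[(a)] $\Gamma$ has quantum symmetry if and only if it has disjoint automorphisms. If $\Gamma$ is $2$-connected, this holds if and only if it contains a $K_4$ with two disjoint mirror edges.
\item[(b)] Every graph quantum isomorphic to $\Gamma$ is isomorphic to $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
By Schmidt's criterion and Corollary \ref{blocks}, it remains to prove (b), and that $\Gamma$ has no quantum symmetry if it has no disjoint automorphisms. We show both for coloured graphs by induction on $|V|$. The case $|V|\leq2$ is trivial. Let $u$ be a quantum isomorphism from $\Gamma$ to $\Gamma'$. We have seen that $\Gamma'$ is geodetic.

\step{1}{The block structure is preserved.}
This is known from \cite{Blocks}, and we include a short proof. For small $t>0$, put $K=\sum_kt^k\epsilon^k$ and $L_{xy}=K_{xy}/K_{yy}$. The walks from $x$ to $z$ through $y$ have total weight $L_{xy}K_{yz}$. So a third vertex $y$ separates $x$ from $z$ if and only if $L_{xz}=L_{xy}L_{yz}$. The number of such $y$ is obtained from $L$ by entrywise operations and matrix products. Hence the relations ``lie in a common block'' on $\Gamma$ and $\Gamma'$ are matched. If $\Gamma$ is $2$-connected, then so is $\Gamma'$, and Corollary \ref{blocks} applies. Assume from now on that $\Gamma$ has a cut vertex.

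Complete each block of $\Gamma$ to a complete graph, and let $C$ be the set of vertices of minimal eccentricity in the resulting graph. The incidence tree of vertices and blocks has only vertices as leaves, so its centre is a single node. Thus $C$ is a single cut vertex $r$ or the vertex set of a block. Define $C'$ in the same way. Then $u_{xa}=0$ if exactly one of $x\in C$ and $a\in C'$ holds, and in particular $|C|=|C'|$.

\step{2}{We decompose $\Gamma$.}
If $C=\{r\}$, the \emph{pieces} of $\Gamma$ are the components $I$ of $\Gamma-r$. We let $\Gamma_I$ be the subgraph induced on $I\cup\{r\}$, and $B$ the complete graph on the set of pieces. If $C$ is a block, the pieces are the components $I$ that remain after deleting the edges of $C$. Each of them contains exactly one vertex of $C$. We let $\Gamma_I$ be the subgraph induced on $I$, and $B$ the block $C$, regarded as a graph on the set of pieces.

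In both cases, we add a mark to the colour of the vertex of $C$ in $\Gamma_I$, and we colour each vertex $I$ of $B$ by the isomorphism type of $\Gamma_I$. The graphs $\Gamma_I$ are geodetic and smaller than $\Gamma$. The graph $B$ is geodetic, and it is $2$-connected or a single edge. Decompose $\Gamma'$ in the same way.

\step{3}{The graphs are isomorphic.}
The relations ``lie in the same piece'' are matched, so \eqref{blocksum} gives a magic unitary $b=(b_{IJ})$. Suppose $b_{IJ}\neq0$. Then the $I\times J$ block of $u$ is a quantum isomorphism from $\Gamma_I$ to $\Gamma'_J$ on $b_{IJ}\cH$, where for $C=\{r\}$ we add the entry $b_{IJ}$ between the marked vertices. By induction, $\Gamma_I\cong\Gamma'_J$. So $b$ preserves the colours of $B$ and $B'$. It also intertwines their adjacency matrices: this is trivial if they are complete, and otherwise $b$ is the $C\times C'$ block of $u$. By Corollary \ref{blocks}, the coloured graphs $B$ and $B'$ are isomorphic. Hence $\Gamma\cong\Gamma'$.

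\step{4}{If $\Gamma=\Gamma'$ has no disjoint automorphisms, then the entries of $u$ commute.}
An automorphism of $\Gamma_I$ extends to $\Gamma$ by the identity. An automorphism of $B$ lifts to an automorphism of $\Gamma$ supported on the pieces that it moves. So neither $B$ nor any $\Gamma_I$ has disjoint automorphisms. By Corollary \ref{blocks} and by induction, the entries of $b$ commute, and so do the entries within each block $I\times J$ of $u$.

If $\Gamma_I$ has trivial automorphism group, it follows that every entry in the block $I\times J$ is $0$ or $b_{IJ}$. If this holds for all $I$, we are done. Otherwise there is exactly one piece $I$ for which $\Gamma_I$ has a nontrivial automorphism. It is the only piece of its colour, so all automorphisms of $B$ fix it. The lift of a nontrivial one would be disjoint from the automorphisms of $\Gamma_I$. Hence $B$ has trivial automorphism group and $b$ is the identity. Then all entries of $u$ outside the block $I\times I$ are scalars.
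\end{proof}

\begin{cor}\label{examples}
The following graphs have no quantum symmetry.
\begin{itemize}
\item[(i)] All $2$-connected geodetic graphs without $K_4$.
\item[(ii)] All non-complete $2$-connected geodetic graphs in which every edge lies in a triangle.
\item[(iii)] All non-complete strongly regular graphs with $\mu=1$, in particular the Petersen graph.
\item[(iv)] All polarity graphs of finite projective planes.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is contained in Theorem \ref{main}. In (ii), every edge lies on a long isometric cycle, since otherwise its clique would be the whole graph by Proposition \ref{hull}. So no edge is lean. By Theorem \ref{lean}, all local algebras are commutative, and the first paragraph of the proof of Theorem \ref{structure} applies.

In (iii) and (iv), any two nonadjacent vertices have exactly one common neighbor, and no vertex is adjacent to all others. So these graphs are geodetic and $2$-connected. A strongly regular graph with $\mu=1$ falls under (i) if $\lambda=0$, and under (ii) otherwise. In a polarity graph, distinct points are adjacent if one lies on the polar line of the other. It has no $4$-cycle, so it falls under (i).
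\end{proof}

\begin{rem}
There are non-complete $2$-connected geodetic graphs with quantum symmetry. Assign an integer $f(i)\geq0$ to each vertex $i$ of $K_n$, $n\geq3$, and subdivide each edge $ij$ by $f(i)+f(j)$ new vertices. The resulting graph is geodetic \cite{Plesnik,Stemple}. Every $K_4$ in it consists of vertices with $f(i)=0$, and any two such vertices are joined by a mirror edge. So the graph has quantum symmetry if and only if $f$ has at least four zeros.

Uniqueness of geodesics cannot be relaxed in Corollary \ref{examples}(i). The $4$-cycle has at most two geodesics between any two vertices, and it has quantum symmetry.
\end{rem}

\begin{rem}
By a theorem of Man\v{c}inska and Roberson \cite{MR}, two graphs are quantum isomorphic if and only if they admit the same number of homomorphisms from every planar graph. Theorem \ref{main}(b) therefore says that these numbers determine a geodetic graph up to isomorphism.
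\end{rem}

\end{document}
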